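# Infinitely many block-transitive 5-designs, and 3-designs with arbitrary imprimitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there are infinitely many nontrivial block-transitive 5-designs. More precisely, for all large $d$ and all $6\le k\le 2^d-6$, the group $\mathrm{AGL}(d,2)$ is block-transitive on a $5$-$(2^d,k,\lambda)$ design if and only if $2^d-3$ divides $\binom k4$. We also prove that block-transitive 3-designs can preserve grids of any dimension and chains of partitions of any length. This answers questions of Alavi, Amarra, Daneshkhah, Devillers and Praeger.

## 1. Introduction

A $t$-$(v,k,\lambda)$ design is a set of $k$-subsets (blocks) of a $v$-set such that every $t$-subset lies in exactly $\lambda>0$ blocks. It is *nontrivial* if some $k$-subset is not a block. It is *block-transitive* if its blocks form a single orbit $B^G$ of a permutation group $G$.

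### Block-transitive 5-designs

Cameron and Praeger [8] proved that a nontrivial block-transitive design has $t\le7$, and conjectured that $t\le5$. The conjecture is open, although the case $\lambda=1$ was recently completed by Wang, Huang and Liu [15], following work of Huber.

At $t=5$, only finitely many examples were known, as far as I am aware. They include the Witt designs, some designs from projective groups (see [10]), and affine examples on 256 points. Alltop [3] gave a criterion for the $\mathrm{AGL}(d,2)$-orbit of a given $k$-set to be a 5-design. It forces $2^d-3$ to divide $\binom k4$. He found such a set for $(d,k)=(8,24)$, and Cameron and Praeger [8] obtained a flag-transitive design with these parameters. See [12] for an account.

**Theorem A.** There is a constant $d_0$ with the following property. Let $d\ge d_0$, $v=2^d$ and $6\le k\le v-6$. Then some orbit of $\mathrm{AGL}(d,2)$ on $k$-subsets of $\mathbb F_2^d$ is a 5-design if and only if $v-3$ divides $\binom k4$. Every such design is nontrivial.

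The divisibility condition is called "necessary (and sufficient)" in a passing remark in [11], where only necessity is used. I know of no earlier proof that a suitable base block exists.

**Corollary A.** For $d\ge d_0$, the group $\mathrm{AGL}(d,2)$ is block-transitive on a nontrivial 5-design with $6\le k\le 2^d-6$ if and only if $2^d-3$ is not a prime power. This holds for all large $d\equiv3\pmod{20}$. In particular, there are infinitely many nontrivial block-transitive 5-designs.

So the conjectured bound $t\le5$ cannot be lowered, even if finitely many exceptions are allowed.

### Imprimitive 3-designs

If the block-transitive group is imprimitive on points, then $t\le3$ [7]. For $t=2$, examples were known that preserve chains of partitions of every length [4], grids of dimension at most four [1], and certain posets with at most four elements [5]. For $t=3$, the following questions were open.

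- Are there infinitely many block-transitive 3-designs preserving a 2-dimensional grid [2, Problem 1]? Finitely many were known.
- Is there one preserving a 3-dimensional grid [1, Question 1.5(c)]?
- For which $s\ge3$ is there one preserving an $s$-chain, that is, $s-1$ nested nontrivial partitions [4, Question 2]? No example was known in [4] for any $s\ge3$.

Call $k$ *$t$-admissible* for a group $G$ of degree $v$ if $|O|\binom kj/\binom vj$ is an integer for every $j\le t$ and every $G$-orbit $O$ on $j$-subsets.

**Theorem B.** Fix $r\ge1$, integers $e_1,\dots,e_r\ge30\cdot5^r$, and $\varepsilon>0$. Let
$$G=\mathrm{Sym}(e_1)\times\dots\times \mathrm{Sym}(e_r)\times \mathrm{Sym}(n)$$
act on the grid of $v=e_1\cdots e_rn$ points. Suppose that $n$ is sufficiently large and $\varepsilon v\le k\le(1-\varepsilon)v$. Then some $G$-orbit on $k$-subsets is a 3-design if and only if $k$ is 3-admissible for $G$.

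**Corollary B.** For every $s\ge2$ there are infinitely many nontrivial 3-designs with a block-transitive group preserving an $s$-dimensional grid, and hence an $s$-chain. For every poset with $s$ elements, there are infinitely many nontrivial 3-designs on which a generalised wreath product of symmetric groups over that poset is block-transitive.

This answers all three questions. Since 3-designs are 2-designs, it also answers [1, Question 1.5(a),(b)] and the existence question in [5, Question 1].

### Method

We follow the strategy of Amarra, Devillers and Praeger [5], which builds on [7]. One takes the full stabiliser of a structure, so that the design property becomes a bounded number of polynomial equations in the intersection numbers (the "array") of one block. In [5] these equations are quadratic, and the block is assembled from a few pieces.

For Theorem B we carry this out in degree three, with pieces that adjust the equations one at a time. For Theorem A the reduction leaves a single equation, which we solve by a local limit theorem. That proof uses Stein's exchangeable pairs [14], and the Fourier and decoupling methods developed for subgraph counts in [9, 6, 13].

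We do not compute $d_0$, and we make no claim about 6-designs.

## 2. The orbit criterion

Let $\xi_x(B)$ be $1$ if $x\in B$ and $0$ otherwise. A function on subsets has *degree at most $t$* if it is a polynomial of degree at most $t$ in the $\xi_x$. Unless stated otherwise, $\mathbb E$ and $\mathbb P$ refer to a uniformly random $k$-subset. For an orbit $O$ on $j$-subsets, let $N_O(B)$ count the members of $O$ contained in $B$. Then $\mathbb EN_O=|O|\binom kj/\binom vj$.

Parts (a) and (b) below are [7, Propositions 1.3 and 1.1].

**Lemma 1.** Let $|B|=k\ge t$.

(a) $B^G$ is a $t$-design if and only if $N_O(B)=\mathbb EN_O$ for every orbit $O$ on $t$-subsets. Equivalently, $f(B)=\mathbb Ef$ for every $G$-invariant $f$ of degree at most $t$. In that case $k$ is $t$-admissible.

(b) If $B^G$ is a $t$-design and $G\le G'$, then $B^{G'}$ is a $t$-design.

(c) If $k$ is $t$-admissible, then $\mathbb Ef$ is an integer for every $G$-invariant $f$ of degree at most $t$ that is integer-valued on all subsets.

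*Proof.* Each member of $O$ lies in $|B^G|N_O(B)/|O|$ blocks. So $B^G$ is a $j$-design exactly when $N_O(B)/|O|$ is the same for all orbits on $j$-subsets, and the common value must be $\binom kj/\binom vj$. A $t$-design is a $j$-design for all $j\le t$, and the $N_O$ with $j\le t$ span the invariant functions of degree at most $t$. This proves (a), and (b) follows.

In (c), Möbius inversion shows that the multilinear expansion of $f$ has integer coefficients. So $f$ is an integer combination of the $N_O$ with $j\le t$. ∎

## 3. Proof of Theorem A

Let $V=\mathbb F_2^d$ and $G=\mathrm{AGL}(d,2)$, with $d$ large. In this section all implied constants are absolute.

A *plane* is a 4-subset of $V$ with sum zero. Every 3-subset lies in exactly one plane. Let $N(B)$ count the planes contained in $B$. Then
$$\mu:=\mathbb EN=\binom k4\Big/(v-3).$$

The group $G$ has two orbits on 5-subsets: the affinely independent sets, and the sets consisting of a (unique) plane and one more point. A $k$-set $B$ contains $(k-4)N(B)$ sets of the second kind. Lemma 1 therefore gives Alltop's criterion:
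$$B^G\text{ is a 5-design}\iff N(B)=\mu. \tag{1}$$
Necessity in Theorem A follows. From now on, assume that $\mu$ is an integer.

Complementing blocks preserves 5-designs. Replacing $k$ by $v-k$ preserves the divisibility condition, since $v-k\equiv3-k\pmod{v-3}$ and $\gcd(v-3,24)=1$. So we may assume $k\le v/2$.

Since $\mu\ge1$, we have $k\ge v^{1/4}$. Hence $\binom vk\ge2^k>v^{d+1}\ge|G|$, which gives nontriviality. It remains to find $B$ with $N(B)=\mu$.

### 3.1 Small blocks

**Lemma 2.** Let $V'$ be an $\mathbb F_2$-space with $|V'|>20m^3$, and let $0\le4j\le m$. Then $V'$ has an $m$-subset that contains exactly $j$ planes, and these are pairwise disjoint.

*Proof.* Build a set $S$ by adding $j$ planes one at a time. Choose $(x_1,\dots,x_4)$ uniformly subject to having sum zero. For each nonempty proper $I\subset\{1,2,3,4\}$, the sum $\sum_{i\in I}x_i$ is uniform on $V'$.

With probability at least $1-(6+14m^3)/|V'|>0$, the $x_i$ are distinct and no such sum equals a sum of $4-|I|$ elements of $S$, repetitions allowed. We then add four new points and exactly one new plane. Finally, add $m-4j$ single points, each outside the current $S+S+S$. ∎

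If $20k^3<v$, then $4\mu\le k$, and Lemma 2 supplies $B$. The next result covers all remaining $k$.

**Proposition 3.** Put $p=k/v$, $q=p(1-p)$ and $\sigma^2=q^4v(v-1)(v-2)/24$. Uniformly over all $k$ with $(v/20)^{1/3}\le k\le v/2$ and $\mu\in\mathbb Z$,
$$\mathbb P(N=\mu)=\frac{1+o(1)}{\sigma\sqrt{2\pi}}\qquad(v\to\infty).$$

Set
$$s=k^4/v,\qquad T=k^{1/20},\qquad U=N-\mu,\qquad \varphi(\theta)=\mathbb Ee^{i\theta U}.$$
Then $\sigma^2\asymp s$ and $k/20\le s\le k^3$.

Let $\mathbb E_*$ refer to the model in which each point lies in $B$ independently with probability $p$. By Stirling's formula, this model gives $|B|=k$ with probability $\gg k^{-1/2}$. Hence
$$\mathbb Ef\ll\sqrt k\;\mathbb E_*f\qquad\text{whenever }f\ge0. \tag{2}$$

### 3.2 The effect of one swap

For $x\in B$ and $y\notin B$, let $\Delta_{xy}$ be the change in $N$ when $x$ is replaced by $y$. Write $\sum'$ for the sum over these pairs, and put
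$$\Gamma_j=\frac1{8(v-3)}{\sum}'|\Delta_{xy}|^j.$$

**Lemma 4.** We have $\mathbb E|\Gamma_2-\sigma^2|\ll sk^{-1/4}$ and $\mathbb E\Gamma_3\ll s^{3/2}k^{-1/4}$.

*Proof.* Put $\eta_x=\xi_x-p$ and $\eta^S=\prod_{x\in S}\eta_x$. With $P$ ranging over planes, define
$$Z=\sum_P\eta^P,\qquad D_x=\sum_{P\ni x}\eta^{P\setminus\{x\}},\qquad R_{xy}=\sum_{P\ni x,y}\eta^{P\setminus\{x,y\}},\qquad Q=\sum_x|\eta_x|D_x^2 .$$
The planes form a 3-design, so $N-Z$ depends only on $|B|$. As $Z$ is multilinear,
$$\Delta_{xy}=D_y-D_x-R_{xy}. \tag{3}$$

*A count.* Consider ordered quadruples of planes whose intersection graph is connected, and in which each point of the union lies in at least two of the four planes. Let $K$ be the sum of $p^u$ over these quadruples, where $u\le8$ is the size of the union. We claim that $K\ll s^2/k$.

There are boundedly many incidence patterns. If the $4\times u$ incidence matrix of a pattern has rank $\rho$ over $\mathbb F_2$, the pattern contributes at most $p^uv^{u-\rho}=k^u/v^\rho$. There are three cases.

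- If $\rho=1$, the four planes coincide, and the contribution is at most $s\ll s^2/k$.
- If $\rho\ge2$ and $u\le7$, it is at most $k^7/v^2=s^2/k$.
- If $u=8$, each point lies in exactly two planes. The matrix is then the incidence matrix of a connected multigraph on four vertices, so $\rho=3$. The contribution is at most $k^8/v^3\le s^2/k$.

This proves the claim.

*Moments in the independent model.* Since $\mathbb E_*\eta_x^2=q$ and $\mathbb E_*|\eta_x|=2q$, orthogonality gives $\mathbb E_*Z^2=\sigma^2$ and $\mathbb E_*Q=8\sigma^2$.

Expand $\operatorname{Var}_*Q$ into covariances indexed by points $x,y$ and planes $P_1,P_2\ni x$ and $P_3,P_4\ni y$. A covariance vanishes unless its quadruple is counted in $K$. In that case it is $O(p^u)$, because $\mathbb E_*|\eta_z|^j\le2p$ for $j\ge1$. Each quadruple occurs at most 16 times. Expanding $D_x^4$ in the same way, we obtain
$$\operatorname{Var}_*Q\ll s^2/k,\qquad \mathbb E_*\sum_x|\eta_x|D_x^4\ll s^2/k. \tag{4}$$

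The variable $R_{xy}$ is independent of $\xi_x$ and $\xi_y$. It is a sum of $(v-2)/2$ independent centred terms, each with second and fourth moments at most $p^2$. Since $vp^2=s/k^2$ and $s\gg k$,
$$\mathbb E_*{\sum}'R_{xy}^2\ll vs/k,\qquad \mathbb E_*{\sum}'R_{xy}^4\ll vs^2/k^2. \tag{5}$$

*Return to $k$-subsets.* If $|B|=k$, then $\sum_x\eta_x=0$, so Newton's identity gives
$$\sum_xD_x=\sum_{|S|=3}\eta^S=\tfrac13\sum_x\eta_x^3=O(k).$$
Also $\sum_x\eta_xD_x=4Z$. Hence both $\sum_{x\in B}D_x$ and $\sum_{y\notin B}D_y$ are $O(|Z|+k)$. Since $v|\eta_x|$ equals $v-k$ on $B$ and $k$ off $B$,
$${\sum}'(D_y-D_x)^2=vQ+O(Z^2+k^2).$$

By (2), (4) and (5),
$$\mathbb E|Q-8\sigma^2|\ll sk^{-1/4},\qquad \mathbb E(Z^2+k^2)\ll vsk^{-1/2},\qquad \mathbb E{\sum}'R_{xy}^2\ll vsk^{-1/2}.$$
Square (3), sum, and bound the cross term by Cauchy–Schwarz. This gives the first assertion, and in particular $\mathbb E\Gamma_2\ll s$.

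Finally, $\sum'\Delta_{xy}^4\ll v\sum_x|\eta_x|D_x^4+\sum'R_{xy}^4$. So $\mathbb E\Gamma_4\ll s^2k^{-1/2}$ by (2), (4) and (5). The second assertion follows from $(\mathbb E\Gamma_3)^2\le\mathbb E\Gamma_2\,\mathbb E\Gamma_4$. ∎

### 3.3 Low frequencies

Count the planes created and destroyed by all swaps:
$${\sum}'\Delta_{xy}=\Big(\binom k3-4N\Big)(k-3)-4N(v-k)=-4(v-3)U.$$
The involution $(B,x,y)\mapsto((B\setminus\{x\})\cup\{y\},y,x)$ sends $(U,\Delta_{xy})$ to $(U+\Delta_{xy},-\Delta_{xy})$. Therefore
$$-4(v-3)\,\mathbb E\big[Ue^{i\theta U}\big]=\tfrac12\,\mathbb E{\sum}'\Delta_{xy}\big(1-e^{i\theta\Delta_{xy}}\big)e^{i\theta U}.$$
Taylor expansion gives
$$\varphi'(\theta)=-\theta\,\mathbb E\big[\Gamma_2e^{i\theta U}\big]+O(\theta^2\,\mathbb E\Gamma_3).$$

Put $\psi(\tau)=\varphi(\tau/\sigma)$. By Lemma 4,
$$\psi'(\tau)+\tau\psi(\tau)=O\big(k^{-1/4}(|\tau|+\tau^2)\big).$$
As $\psi(0)=1$, it follows that $\psi(\tau)=e^{-\tau^2/2}+O(k^{-1/4}T^3)$ for $|\tau|\le T$. Since $k^{-1/4}T^4\to0$,
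$$\sigma\int_{|\theta|\le T/\sigma}\varphi(\theta)\,d\theta=\sqrt{2\pi}+o(1). \tag{6}$$

### 3.4 High frequencies

Let $W$ be an $\mathbb F_2$-space of size $\ell$. For $1\le i\le4$ and $a\in W$, take independent variables $\beta_i(a)$ that equal $1$ and $-1$ with probability $q/2$ each, and $0$ otherwise. Define
$$Y_\ell=\sum_{a_1+a_2+a_3+a_4=0}\beta_1(a_1)\beta_2(a_2)\beta_3(a_3)\beta_4(a_4).$$
Expectations involving $Y_\ell$ are over these variables.

**Lemma 5.** There is an absolute constant $c>0$ such that, for $0<|\theta|\le\pi$, some power of two $\ell\ge1$ satisfies
$$q^4\ell^3\le\theta^{-2}\qquad\text{and}\qquad 0\le\mathbb E\cos(\theta Y_\ell)\le1-c.$$

*Proof.* Write $Y=Y_\ell$ and $m=\mathbb EY^2=q^4\ell^3$.

In the expansion of $\mathbb EY^4$, a term vanishes unless each of its variables occurs at least twice. A pattern with $u$ variables, $4\le u\le8$, and incidence rank $\rho$ contributes at most $(q\ell)^u/\ell^\rho$. This equals $m$ if $\rho=1$. If $\rho\ge2$, it is at most $m$ when $q\ell\le1$, and at most $m^2$ when $q\ell\ge1$. Thus $\mathbb EY^4\ll m+m^2$.

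Let $\delta>0$ be a small absolute constant.

*Case $\theta^2\le\delta$.* Take the largest $\ell$ with $\theta^2m\le\delta$. Then $\theta^2m>\delta/8$. The bounds $1-z^2/2\le\cos z\le1-z^2/2+z^4/24$ give, for small enough $\delta$,
$$0\le\mathbb E\cos(\theta Y)\le1-\theta^2m/4\le1-\delta/32.$$

*Case $\theta^2>\delta$.* Take the largest $\ell$ with $m\le1/256$. It exists because $q\le1/4$, and then $1/2048<m\le\theta^{-2}$. Let $J$ count the nonzero terms of $Y$, so that $\mathbb EJ=m$. A given term shares exactly zero, one or two variables with at most $\ell^3$, $4\ell^2$ or $6\ell$ other terms, respectively. Hence
$$\mathbb EJ(J-1)\le m(m+4q^3\ell^2+6q^2\ell)\le m(m+4m^{3/4}+6m^{1/2})\le m/2.$$
It follows that $\mathbb P(|Y|=1)\ge\mathbb P(J=1)\ge\mathbb EJ-\mathbb EJ(J-1)\ge m/2$. Also $\mathbb P(Y=0)\ge1-m$. Thus
$$0\le\mathbb E\cos(\theta Y)\le1-(1-\cos\sqrt\delta)/4096.\qquad∎$$

Now let $T/\sigma\le|\theta|\le\pi$, and take $\ell$ from Lemma 5. Then
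$$(v/\ell)^3\ge q^4v^3\theta^2\ge T^2,$$
so $v/\ell\ge k^{1/30}$. Choose a subspace $W\le V$ of size $\ell$.

Apply Lemma 2 to $V/W$. For some $M\gg k^{1/90}$, we obtain $8M$ distinct cosets $A_{j,i},A'_{j,i}$, with $1\le j\le M$ and $1\le i\le4$. The only planes of $V/W$ among them are the sets $\{A_{j,1},\dots,A_{j,4}\}$.

Fix bijections $a\mapsto a'$ from $A_{j,i}$ to $A'_{j,i}$. Let $\Pi_i$ be the group generated by the transpositions $(a\;a')$ with $a\in\bigcup_jA_{j,i}$. These four groups have disjoint supports. For $B\subseteq V$ and $g_i\in\Pi_i$, put
$$F_B(g_1,\dots,g_4)=N(g_1g_2g_3g_4B).$$
Four applications of Cauchy–Schwarz give the box-norm inequality
$$\big|\mathbb E_ge^{i\theta F_B(g)}\big|^{16}\le\Phi(B):=\mathbb E_{g^0,g^1}\exp\Big(i\theta\sum_{\omega\in\{0,1\}^4}(-1)^{|\omega|}F_B(g_1^{\omega_1},\dots,g_4^{\omega_4})\Big),$$
where $g,g^0,g^1$ are independent and uniform on $\Pi_1\times\dots\times\Pi_4$. In particular, $\Phi\ge0$.

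A plane cancels from the alternating sum unless it meets all four supports. By the choice of cosets, such a plane has the form $\{a_1,\dots,a_4\}$ with $a_i\in A_{j,i}$ for a single $j$. Its contribution is
$$\prod_{i=1}^4\big(\xi_{g_i^0a_i}(B)-\xi_{g_i^1a_i}(B)\big).$$
In the independent model, the differences belonging to distinct points $a$ are independent, and each has the law of $\beta_i(a)$. So the alternating sum is a sum of $M$ independent copies of the symmetric variable $Y_\ell$.

The uniform measure on $k$-subsets is invariant under each $\Pi_i$. By Jensen's inequality, (2) and Lemma 5,
$$|\varphi(\theta)|^{16}\le\mathbb E\Phi\ll\sqrt k\;\mathbb E_*\Phi\le\sqrt k\,(1-c)^M.$$
As $\sigma\le k^{3/2}$, this gives $\varphi(\theta)=o(1/\sigma)$ uniformly for $T/\sigma\le|\theta|\le\pi$.

Combining this with (6) in the inversion formula
$$\mathbb P(N=\mu)=\frac1{2\pi}\int_{-\pi}^{\pi}\varphi(\theta)\,d\theta$$
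proves Proposition 3. By (1), Theorem A follows. ∎

### 3.5 Proof of Corollary A

Suppose that $v-3$ is a prime power dividing $\binom k4$. The prime is at least 5, so $v-3$ divides one of $k,k-1,k-2,k-3$. This is impossible for $6\le k\le v-6$.

If $v-3$ is not a prime power, write $v-3=ab$ with $a,b\ge5$ coprime. Choose $0<k<ab$ with $a\mid k$ and $b\mid k-1$. Then $6\le k\le v-6$ and $v-3$ divides $\binom k4$, so Theorem A applies.

Finally, if $d\equiv3\pmod{20}$ and $d>3$, then $2^d-3\equiv5\pmod{25}$ and $2^d-3>5$. So $2^d-3$ is not a prime power. ∎

## 4. Proof of Theorem B

Necessity is part of Lemma 1. Assume that $k$ is 3-admissible. In this section, implied constants may depend on $e_1,\dots,e_r$ and $\varepsilon$.

Let $X=\prod_{i\le r}[e_i]$, $h=|X|$ and $H=\prod_{i\le r}\mathrm{Sym}(e_i)$. The point set is $X\times[n]$. Again put $p=k/v$ and $q=p(1-p)$. For $B\subseteq X\times[n]$, define the array
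$$b(T)=\#\{l\in[n]:T\times\{l\}\subseteq B\}\quad(T\subseteq X),\qquad w(x)=b(\{x\})-\lfloor pn\rfloor .$$
We first construct an array that satisfies the design equations, and then realise it by a set.

### 4.1 The equations

By inclusion–exclusion on coincidences of last coordinates, the $\mathrm{Sym}(n)$-invariant functions of degree at most 3 are spanned by the products $b(T_1)\cdots b(T_j)$ with $\sum|T_i|\le3$. Averaging over $H$ shows that the $G$-invariant ones are spanned by the following.

1. The $H$-invariant polynomials of degree at most 3 in the $w(x)$.
2. The sums $\sum_{T\in O}b(T)$, for $H$-orbits $O$ on 2-subsets or 3-subsets of $X$.
3. The sums $F_O=\sum_{(T,z)\in O}b(T)w(z)$, for $H$-orbits $O$ on pairs $(T,z)$ with $|T|=2$ and $z\in X$.

By Lemma 1, it suffices to make each of these equal to its mean.

Call two distinct points of $X$ *adjacent* if they agree in some coordinate. The *basic statistics* are $S_j=\sum_xw(x)^j$ for $j=1,2,3$, together with
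$$A_O=\sum_{\{x,y\}\in O}w(x)w(y),\qquad C_O=\sum_{\{x,y\}\in O}w(x)w(y)\big(w(x)+w(y)\big),$$
$$M_O=\sum_{\{x,y,z\}\in O}w(x)w(y)w(z).$$
For $A_O$ and $C_O$, the index $O$ runs over the at most $2^r$ orbits of adjacent pairs. For $M_O$, it runs over the at most $5^r$ orbits of triples that are connected under adjacency.

**Lemma 6.** If every basic statistic equals its mean, then so does every polynomial of type 1.

*Proof.* Type 1 is spanned by the sums of $w(x_1)\cdots w(x_j)$ over $H$-orbits on $X^j$, for $j\le3$. An orbit is specified by equalities and inequalities between coordinates. Inclusion–exclusion, as in [5], replaces these sums by sums specified by equalities alone.

Such a sum factors over the components of the graph on $\{1,\dots,j\}$ formed by the imposed equalities. An isolated vertex contributes $S_1$. Since $j\le3$, there is at most one other component. Its factor is invariant and its monomials have connected support, so it is a linear combination of basic statistics. Finally, $S_1=k-h\lfloor pn\rfloor$ is constant on $k$-subsets, so multiplication by $S_1$ commutes with taking means. ∎

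By Lemma 1(c), the means of the basic statistics, and of the functions of types 2 and 3, are integers. Applying it to $C_O/2$, $(S_2-S_1)/2$ and $(S_3-S_1)/6$ gives
$$\mathbb EC_O\equiv0\pmod2,\qquad \mathbb ES_2\equiv\mathbb ES_1\pmod2,\qquad \mathbb ES_3\equiv\mathbb ES_1\pmod6. \tag{7}$$

Put $\eta_\alpha=\xi_\alpha-p$. From $\sum_\alpha\eta_\alpha=0$ and symmetry we get, for distinct points $\alpha,\beta,\gamma$,
$$\mathbb E\eta_\alpha^2=q,\quad \mathbb E\eta_\alpha\eta_\beta=-\frac q{v-1},\quad \mathbb E\eta_\alpha^2\eta_\beta=O(v^{-1}),\quad \mathbb E\eta_\alpha\eta_\beta\eta_\gamma=O(v^{-2}).$$
Now $w(x)$ differs from $\sum_l\eta_{(x,l)}$ by a constant in $[0,1)$. Hence $\mathbb Ew(x)^2=(1-1/h)qn+O(1)$, and $\mathbb Ew(x)w(y)=-qn/h+O(1)$ for $x\ne y$. All third moments are $O(n)$. The number of adjacent pairs is at most $\frac12h^2\sum_i1/e_i\le h^2/8$. Therefore the cubic basic statistics have means $O(n)$, and
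$$\mathbb ES_1=O(1),\qquad \mathbb ES_2=(h-1)qn+O(1),\qquad \sum_O|\mathbb EA_O|\le hqn/8+O(1). \tag{8}$$

### 4.2 Choosing $w$

We build $w:X\to\mathbb Z$ from *pieces*, each a set of at most three weighted points. Elsewhere $w=0$. Each new piece uses, in every coordinate, only values that no earlier piece has used. No connected subset of the support then meets two pieces, so every basic statistic is additive over the pieces.

The *defect* of a statistic is its mean minus its current value. Let $L=\lceil n^{1/6}\rceil$. Every integer that is $O(n)$ has an expansion $\sum_{j=0}^2m_jL^{2j}$ with integer digits $m_j=O(n^{1/3})$.

**(a) Two markers.** Place single points $z_1,z_2$ with weights $1$ and $L$. They are used in §4.3.

**(b) Fix $M_O$.** For each orbit $O$ of connected triples, expand $\mathbb EM_O=\sum m_jL^{2j}$. For $j=0,1,2$, add a triple from $O$ with weights $(m_j,L^j,L^j)$.

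**(c) Fix $C_O$.** For each orbit $O$ of adjacent pairs, the defect of $C_O$ is $O(n)$, and it is even by (7). Expand it as $2\sum m_jL^{2j}$. For each $j$, add two pairs from $O$ with weights $(L^j,m_j)$ and $(-L^j,m_j)$. Together they contribute $2m_jL^{2j}$.

**(d) Fix $S_1$ and $S_3$.** Add a single point whose weight is the defect of $S_1$, which is $O(n^{1/3})$. By (7), the defect of $S_3$ is now a multiple of 6. Expand it as $6\sum m_jL^{2j}$. For each $(\alpha,\beta,\gamma)=(m_j,L^j,L^j)$, add seven single points with weights
$$\alpha+\beta+\gamma,\quad-\alpha-\beta,\quad-\beta-\gamma,\quad-\gamma-\alpha,\quad\alpha,\quad\beta,\quad\gamma.$$
These weights sum to $0$, and their cubes sum to $6\alpha\beta\gamma$.

No step disturbs a statistic fixed earlier, so all basic statistics of odd degree are now correct. All weights so far are $O(n^{1/3})$, so the quadratic statistics are currently $O(n^{2/3})$.

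**(e) Fix $A_O$.** If the defect of $A_O$ is odd, add a pair from $O$ with weights $(1,-1)$. By Lagrange's theorem, the remaining defect is $2\epsilon(c_1^2+\dots+c_4^2)$ with $\epsilon=\pm1$. For each $i$, add two pairs from $O$ with weights $(c_i,\epsilon c_i)$ and $(-c_i,-\epsilon c_i)$.

This changes no basic statistic of odd degree. It increases $S_2$ by twice the absolute value of the defect, plus $O(1)$. By (8), after treating every $O$ we have $S_2\le hqn/4+O(n^{2/3})$.

**(f) Fix $S_2$.** For large $n$, its defect is positive by (8) and even by (7). Write it as $2(c_1^2+\dots+c_4^2)$, and add eight single points with weights $\pm c_i$.

The number of points used is at most
$$32+9\cdot5^r+30\cdot2^r\le30\cdot5^r-2.$$
So all the pieces fit, and at least two values remain unused in each coordinate. All weights are $O(\sqrt n)$. By Lemma 6, every equation of type 1 holds.

### 4.3 Choosing $b$ on pairs and triples

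For $|T|=2,3$, the mean $\mathbb Eb(T)=p^{|T|}n+O(1)$ depends only on $|T|$. Its sum over each orbit is an integer. Define $b(T)$ by rounding these means up or down, so that all equations of type 2 hold.

The defect of each $F_O$ is now an integer, and we claim that it is $O(n)$. Since $H$ is transitive on $X$,
$$\sum_{(T,z)\in O}w(z)=|O|S_1/h=O(1),$$
so the current value of $F_O$ is $O(n)$. Conditioned on two specified points lying in the random $k$-subset, $w(z)$ has mean $O(1)$. Hence $\mathbb EF_O=O(n)$ as well.

Fix an orbit $O'$ on 2-subsets, and consider the orbits $O$ of pairs $(T,z)$ with $T\in O'$. Their defects sum to zero, because
$$\sum_OF_O=S_1\sum_{T\in O'}b(T).$$
One of these orbits, $O^*$, consists of the pairs in which $z$ shares no coordinate with either point of $T$. It suffices to correct the other orbits.

Let $O\ne O^*$ and $j\in\{1,2\}$. Choose $T\in O'$ with $(T,z_j)\in O$, using in each coordinate only the value of $z_j$ and the two unused values. Choose $T^*\in O'$ using only unused values. For $z$ in the support of $w$, we then have $(T^*,z)\in O^*$, and also $(T,z)\in O^*$ unless $z=z_j$.

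Add an integer $c$ to $b(T)$ and subtract it from $b(T^*)$. This changes $F_O$ by $cw(z_j)$ and $F_{O^*}$ by $-cw(z_j)$. It changes no other function of types 1–3.

Write the defect of $F_O$ as $c_1+c_2L$, with $c_1=O(L)$ and $c_2=O(n/L)$. Perform the move with $c=c_j$ at $z_j$, for $j=1,2$. After doing this for every $O'$ and every $O\neq O^*$, all equations hold. Each $b(T)$ has changed by $o(n)$.

### 4.4 Realising the array

Set $b(\varnothing)=n$, $b(\{x\})=\lfloor pn\rfloor+w(x)$, and $b(T)=\lfloor p^{|T|}n\rfloor$ for $|T|\ge4$. Then $b(T)=p^{|T|}n+o(n)$ for every $T\subseteq X$. For each $Y\subseteq X$, the integer
$$n_Y=\sum_{T\supseteq Y}(-1)^{|T\setminus Y|}b(T)=p^{|Y|}(1-p)^{h-|Y|}n+o(n)$$
is therefore positive when $n$ is large. By Möbius inversion, $\sum_{Y\supseteq T}n_Y=b(T)$. In particular, $\sum_Yn_Y=n$.

Choose $B$ so that, for each $Y$, exactly $n_Y$ of the layers $\{x:(x,l)\in B\}$ equal $Y$. Then $B$ has array $b$, and $|B|=h\lfloor pn\rfloor+S_1=k$. By Lemma 1, $B^G$ is a 3-design. This proves Theorem B. ∎

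### 4.5 Proof of Corollary B

For an integer $u\ge1$, put
$$v=1728u^2+192u+6,\qquad k=(24u+1)(36u+1).$$
Then $k/v\to1/2$ as $u\to\infty$, and
$$v-1=(24u+1)(72u+5),\qquad v-2=4(12u+1)(36u+1),$$
$$k-1=12u(72u+5),\qquad k-2=(12u+1)(72u-1).$$
Consequently,
$$\frac{k(k-1)}{2(v-1)}=6u(36u+1),\qquad \frac{k(k-1)(k-2)}{3(v-1)(v-2)}=u(72u-1).$$
For a transitive group of degree $v$, every orbit $O$ on $j$-subsets satisfies $v\mid j|O|$. So $k$ is 3-admissible for every transitive group of degree $v$.

Let $r=s-1$, and take each $e_i$ to be a power of 17 that is at least $30\cdot5^r$. We have $3v=(72u+4)^2+2$ and $7^2\equiv-2\pmod{17}$. By Hensel's lemma, $e_1\cdots e_r$ divides $v$ for all $u$ in an infinite arithmetic progression. For each large such $u$, Theorem B gives a 3-design $B^G$ on an $s$-dimensional grid.

For every set of coordinates, $G$ preserves the partition given by agreement on those coordinates. In particular, $G$ preserves an $s$-chain. It is also contained in the generalised wreath product $G'$ of its $s$ symmetric factors, over any poset on the coordinates. By Lemma 1(b), $B^{G'}$ is a 3-design too.

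Both $G$ and $G'$ preserve a nontrivial partition, so neither is transitive on 2-subsets. By the Livingstone–Wagner theorem, a group transitive on $k$-subsets, where $2\le k\le v-2$, is transitive on 2-subsets. So both designs are nontrivial. ∎

## References

1. S. H. Alavi, C. Amarra, A. Daneshkhah, A. Devillers, C. E. Praeger, *Higher-dimensional grid-imprimitive block-transitive designs*, arXiv:2404.11241.
2. S. H. Alavi, A. Daneshkhah, A. Devillers, C. E. Praeger, *Block-transitive two-designs based on grids*, arXiv:2201.01143.
3. W. O. Alltop, *5-designs in affine spaces*, Pacific J. Math. 39 (1971), 547–551.
4. C. Amarra, A. Devillers, C. E. Praeger, *Block-transitive 2-designs with a chain of imprimitive point-partitions*, arXiv:2303.11655.
5. C. Amarra, A. Devillers, C. E. Praeger, *Block-transitive designs with a poset of imprimitive partitions*, arXiv:2512.16246.
6. R. Berkowitz, *A local limit theorem for cliques in G(n,p)*, arXiv:1811.03527.
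7. P. J. Cameron, C. E. Praeger, *Block-transitive t-designs I: point-imprimitive designs*, Discrete Math. 118 (1993), 33–43.
8. P. J. Cameron, C. E. Praeger, *Block-transitive t-designs II: large t*, London Math. Soc. Lecture Note Ser. 191 (1993), 103–119.
9. J. Gilmer, S. Kopparty, *A local central limit theorem for triangles in a random graph*, Random Structures Algorithms 48 (2016), 732–750.
10. H. Hu, Z. Huang, S. Shen, *Block-transitive 5-(v,k,2) designs with k divides v*, arXiv:2609.36613.
11. M. Huber, *A census of highly symmetric combinatorial designs*, J. Algebraic Combin. 26 (2007), 453–476.
12. M. Huber, *Block-transitive designs in affine spaces*, arXiv:0910.0533.
13. A. Sah, M. Sawhney, *Local limit theorems for subgraph counts*, arXiv:2006.11369.
14. C. Stein, *Approximate Computation of Expectations*, Institute of Mathematical Statistics, 1986.
15. X. Wang, Z. Huang, W. Liu, *On the Cameron–Praeger conjecture for Steiner 6-designs*, arXiv:2611.06081.
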